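\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\begin{flushright}$\Box$\end{flushright}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cala}{{\cal A}}
\newcommand{\call}{{\cal L}}
\newcommand{\lannes}{{\sf T}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\arrows}{\rightrightarrows}

\title{{\bf Proper Groupoids over Contractible Manifolds}}
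\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a proper Lie groupoid over a contractible manifold whose source map is a fibration with connected fibres. We show that $G$ has the classifying space of a compact connected Lie group $K$. No fixed point, regularity, or finite type hypothesis is needed. If the source fibres are compact, they are diffeomorphic to $K$. If in addition $G$ is symplectic, the Poisson structure on the base has a zero with isotropy group $K$. The proof combines the local linearization theorem with the theory of $p$-compact groups to find a maximal torus of $K$ inside an isotropy group of $G$.
\end{abstract}

\section{Introduction}

A Lie groupoid $G\arrows X$ is {\bf proper} when the arrows joining any two compact subsets of $X$ form a compact set. The basic example is the action groupoid of a compact Lie group. By the linearization theorem, proved by Weinstein \cite{we:regular} for regular groupoids and completed by Zung \cite{zu}, this example describes every proper groupoid in the directions transverse to an orbit. (See \cite{cr-st} and \cite{dh-fe} for the present form of the theorem.) The group which acts is the isotropy group, and the description holds only near the orbit.

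This paper is about the corresponding global question. If $X$ is $\R^n$, or any contractible manifold, is there one compact group behind all of $G$? As in \cite{we:regular}, one needs a fibration condition on the source map, and we take the source fibres to be connected. Even for action groupoids the group cannot be found among the isotropy groups, since compact groups act on euclidean spaces without fixed points. It has to be constructed.

Our main theorem does this at the level of homotopy: {\em the classifying space $BG$ is that of a unique compact connected Lie group $K$.} From this we deduce a statement in which no homotopy theory is visible: {\em if a Lie groupoid over a contractible manifold has compact connected source fibres, then these fibres are diffeomorphic to a compact Lie group.} There is also a consequence in Poisson geometry, where the linearization problem began \cite{conn,we:problems}: a Poisson structure on a contractible manifold which is integrated by a symplectic groupoid with compact connected source fibres must have a zero, and $K$ is the isotropy group there. For regular groupoids we obtain a global normal form up to isomorphism. For nonregular groupoids we do not claim a Morita equivalence with an action of $K$; see Remark \ref{rmk-open}.

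It is easy to see that a source fibre has the homotopy type of the loop space of $BG$. The difficulty is that many finite-dimensional loop spaces are not Lie groups. Some have infinitely generated homology, and others are closed parallelizable manifolds. By a theorem of Andersen and Grodal \cite{an-gr}, which rests on the classification of $p$-compact groups, the Lie groups are the finite loop spaces which have a maximal torus. We must therefore supply both the torus and the finiteness.

For the torus, we work at one prime $p$ at a time. Maps from the classifying space of a finite $p$-group to the $p$-completion of $BG$ are shown to come from homomorphisms into isotropy groups. We apply this to the $p^k$-torsion subgroups of a $p$-adic maximal torus. The resulting homomorphisms form manifolds whose dimensions eventually cannot increase with $k$. Once the dimension is constant, a single isotropy group contains all these subgroups, and hence a real torus. The same argument shows that the $p$-adic Weyl group acts on this torus and is independent of $p$. This gives enough control over the different primes to prove that the homology of $BG$ is finitely generated in each degree.

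The paper begins with definitions and examples, followed by the statements of the main theorems. We then prove a uniformity lemma which compensates for the noncompactness of $X$, and we treat finite $p$-groups and tori in turn. After the proof of the main theorem, we use surgery to handle compact source fibres, and we end with regular and symplectic groupoids. Two appendices contain background on $p$-compact groups and on Mayer--Vietoris arguments.

The closest earlier global results known to us concern fibrations and foliations. Borel and Serre \cite{bo-se} showed that a euclidean space has no nontrivial fibration with compact fibres. Lytchak \cite{ly} showed that a contractible orbifold is a manifold. Florit, Goertsches, Lytchak and T\"oben \cite{fglt} studied riemannian foliations of contractible manifolds by means of Haefliger's classifying spaces, and they too exploit finite-dimensional loop spaces. As for methods, computing over the orbit space goes back to Quillen \cite{qu}, and Lannes' theory has been extended to spaces built from classifying spaces of compact groups by Broto and Kitchloo \cite{br-ki}, among others. Our dimension count is in the spirit of Mann's theorem \cite{ma} on the finiteness of orbit types. Surgery on the quotient of a loop space by a circle appears in \cite{bknp}.

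\section{Source-fibred groupoids}
\label{sec-def}

Manifolds are Hausdorff and second countable. In auxiliary groupoids they may have components of different, but bounded, dimensions. The target and source maps of $G\arrows X$ are $\alpha$ and $\beta$. The isotropy group $G_x$ acts freely from the right on the source fibre $F_x=\beta^{-1}(x)$, and the quotient is the orbit through $x$. We write $|G|$ for the orbit space. For an open set $V\subseteq|G|$, we write $G_V$ for the restriction of $G$ to the preimage of $V$ in $X$. If $V$ is a connected component of $|G|$, we call $G_V$ a {\bf component} of $G$.

The classifying space $BG$ is the realization of the nerve of $G$. Its homotopy type is invariant under Morita equivalence. There is a natural map $BG\to|G|$, under which the preimage of $V$ is $BG_V$.

We use the linearization theorem in the following form, obtained by restricting the linear model to a small ball in the orbit.

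\begin{thm}[\cite{we:regular,zu,cr-st}]
\label{thm-local}
Let $G$ be proper, let $H=G_x$, and let $N$ be the normal space at $x$ to the orbit. The restriction of $G$ to a suitable neighborhood of $x$ is isomorphic to the product of the pair groupoid of a ball $D$ with the action groupoid $H\ltimes N$. The point $x$ corresponds to a point of $D\times\{0\}$.
\end{thm}

Hence $|G|$ is locally compact, separable, metrizable and finite-dimensional. The orbit of $x$ has a basis of neighborhoods $V$ for which $BG_x\to BG_V$ is a homotopy equivalence.

\begin{dfn}
A Lie groupoid is {\bf source-fibred} if its source map is a Serre fibration.
\end{dfn}

This is weaker than the source-local triviality considered in \cite{we:regular}. If the source fibres are compact and connected, then $\beta$ is proper and locally trivial, so $G$ is automatically proper and source-fibred.

In Milnor's model, $BG$ is the base of a universal principal $G$-bundle $EG\to BG$ (see \cite{ha,noohi}). This bundle is locally pulled back from $\beta$, its transition maps are right translations, and its total space is weakly equivalent to $X$. For a closed subgroup $H\subseteq G_x$, its pullback to $BH$ is $F_x\times_H EH$. Thus, if $G$ is proper and source-fibred and $X$ is contractible,
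\begin{equation}
\label{eq-fibres}
\Omega BG\simeq F_x,\qquad \operatorname{hofib}(BH\to BG)\simeq F_x/H .
\end{equation}
If $G$ is also source-connected, then $BG$ is simply connected.

\begin{lemma}
\label{lemma-hopf}
Let $F$ be a connected $d$-manifold with the homotopy type of a loop space, and let $\Bbbk$ be $\Q$ or $\F_p$. Then $H_*(F;\Bbbk)$ is finite-dimensional.
\end{lemma}

\pf
The homology is a connected cocommutative Hopf algebra which vanishes above degree $d$. Any finite subset lies in a finite-dimensional subcoalgebra. The sub-Hopf algebra which this generates is finite-dimensional, because the degrees are bounded. By the Hopf--Borel theorem, its dual is a tensor product of algebras $\Bbbk[z]/(z^m)$, so its dimension is at most $2^d$. The same bound therefore holds for $H_*(F;\Bbbk)$.
\qed

\begin{ex}
{\em
The group $SO(3)$ acts smoothly on a euclidean space without fixed points \cite{co-mo}. The action groupoid is proper, source-fibred and source-connected. Its classifying space is $BSO(3)$, although $SO(3)$ is not an isotropy group.
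}
\end{ex}

\begin{ex}[Punctured Hopf fibration]
{\em
Restrict the Hopf map $S^3\to S^2$ to the complement $\R^3$ of a point. The groupoid $\R^3\times_{S^2}\R^3$ is proper, regular and source-connected, and its classifying space is $S^2$. So the fibration condition cannot be omitted from our main theorem.
}
\end{ex}

\begin{ex}[Exotic loop spaces]
\label{ex-exotic}
{\em
There are uncountably many homotopy types whose loop space is $S^3$ \cite{re}. There are finite loop spaces which are not homotopy equivalent to any Lie group, and all of them are closed parallelizable manifolds up to homotopy \cite{bknp}. The homotopy fibre of the rationalization $BS^3\to K(\Q,4)$ has as its loop space a finite-dimensional complex with $H_2=\Q/\Z$. None of these spaces is excluded as a candidate for $BG$ or $F_x$ by the equivalence $\Omega BG\simeq F_x$ alone.
}
\end{ex}

\section{The main theorems}
\label{sec-main}

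We now state our results. Sections \ref{sec-exhaustion} to \ref{sec-proof} are devoted to the first one, from which the others are derived.

\begin{thm}
\label{thm-main}
Let $G$ be a proper, source-fibred, source-connected Lie groupoid over a contractible manifold. Let $T$ be a torus of the largest dimension among those contained in isotropy groups of $G$. Then $T$ is a maximal torus of a compact connected Lie group $K$, unique up to isomorphism, such that there is a homotopy equivalence $BG\simeq BK$ compatible with the maps from $BT$. In particular, every source fibre is homotopy equivalent to $K$.
\end{thm}

\begin{thm}
\label{thm-diffeo}
Let $G$ be a Lie groupoid over a contractible manifold, with compact connected source fibres. Then every source fibre is diffeomorphic to the compact Lie group $K$ of Theorem \ref{thm-main}.
\end{thm}

\begin{thm}
\label{thm-poisson}
Let $X$ be a contractible Poisson manifold which is integrated by a symplectic groupoid with compact connected source fibres. Then the Poisson structure has a zero whose isotropy group is isomorphic to $K$.
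\end{thm}

\section{Exhausting the orbit space}
\label{sec-exhaustion}

An {\bf exhaustion} of $|G|$ is a sequence of nonempty, relatively compact open sets $V_i$ which cover $|G|$ and satisfy $\overline V_i\subseteq V_{i+1}$. With field coefficients, $H^*(BG)$ is always the inverse limit of the groups $H^*(BG_{V_i})$. We need the convergence to be uniform in the degree.

\begin{lemma}
\label{lemma-uniform}
Let $G$ be a proper groupoid and $f:BG\to Y$ a map to a connected space. Take homology with coefficients in a field. Suppose that the homotopy fibre of $f$ is acyclic. Suppose also that there is a number $d$ such that, for every $x$, the homology of the homotopy fibre of $BG_x\to Y$ is finite-dimensional and vanishes above degree $d$. Then, for any exhaustion and any $i$, there is a $j>i$ such that
$$H^*(BG,BG_{V_j})\to H^*(BG,BG_{V_i})$$
is zero in all degrees.
\end{lemma}

\pf
Let $E$ be the homotopy fibre of $f$. Under the map $E\to BG\to|G|$, the preimage $E_V$ of an open set $V$ is the homotopy fibre of $BG_V\to Y$. By Theorem \ref{thm-local} and Lemma \ref{lemma-wilder}, the homology of $E_{V_i}$ vanishes above degree $m=d+\dim|G|$ and has finite-dimensional image in that of $E_{V_{i+1}}$. The union of the $E_{V_i}$ is acyclic. Hence, for each $i$, there is a $j$ such that $\widetilde H_*(E_{V_i})\to\widetilde H_*(E_{V_j})$ is zero. Equivalently, $H^*(E,E_{V_j})\to H^*(E,E_{V_i})$ is zero.

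Consider the Serre spectral sequences
$$H^a\bigl(Y;H^b(E,E_{V_i})\bigr)\Longrightarrow H^{a+b}(BG,BG_{V_i}),$$
with local coefficients. Restriction from $j$ to $i$ is zero on the second page, so it raises the filtration of the limit. There are at most $m+1$ nonzero rows. A composite of $m+1$ such restrictions is therefore zero.
\qed

\section{Finite $p$-groups of isotropy}
\label{sec-finite}

For a finite group $P$ and a proper groupoid $G$, let $G^P$ be the groupoid of functors from $P$ to $G$. Its objects are the pairs $(x,\phi)$, where $\phi:P\to G_x$ is a homomorphism, and $G$ acts on them by conjugation. The isotropy group of $(x,\phi)$ is the centralizer $Z(\phi)$ of $\phi(P)$ in $G_x$.

The homomorphisms from $P$ to a compact Lie group $H$ fall into finitely many conjugacy classes, each open in $\Hom(P,H)$. Over the neighborhood in Theorem \ref{thm-local}, the space of objects of $G^P$ is therefore
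\begin{equation}
\label{eq-chart}
\coprod_{[\phi]} D\times\bigl(H\times_{Z(\phi)}N^\phi\bigr),
\end{equation}
where $N^\phi$ is the subspace fixed by $\phi(P)$. It follows that $G^P$ is a proper Lie groupoid, with transverse model $Z(\phi)\ltimes N^\phi$ at $(x,\phi)$, and that its space of objects maps properly to $X$.

We define $G^\cala$ in the same way for a finite groupoid $\cala$. If $\cala$ is equivalent to $P$, then $G^\cala$ is Morita equivalent to $G^P$. Evaluation of functors gives a natural map $B(G^\cala)\to\Map(B\cala,BG)$.

Fix a prime $p$. In this section cohomology has coefficients in $\F_p$. A {\bf $p$-equivalence} is a map which induces an isomorphism on this cohomology. Appendix \ref{sec-pcompact} contains the facts (A1)--(A4) about $p$-compact groups which we use.

\begin{dfn}
Let $H$ be a compact Lie group. A map defined on $BH$ is {\bf $p$-faithful} if its restriction to $BQ$ is not null-homotopic for any subgroup $Q$ of order $p$. Let $G$ be a proper groupoid and $\call$ a $p$-compact group. A map $f:BG\to B\call$ is {\bf admissible} if it is a $p$-equivalence whose restriction to every $BG_x$ is $p$-faithful.
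\end{dfn}

\begin{prop}
\label{prop-sullivan}
If $f:BG\to B\call$ is admissible and $P$ is a finite $p$-group, then $B(G^P)\to\Map(BP,B\call)$ is a $p$-equivalence. In particular, the components of $G^P$ correspond bijectively to the homotopy classes of maps $BP\to B\call$.
\end{prop}

\pf
We first treat the group $Q=\Z/p$ and then argue by induction.

\step{1}
Let $\lannes$ be Lannes' functor \cite{la}, the left adjoint of tensoring with $H^*(BQ)$ on unstable modules over the Steenrod algebra. It is exact, and it commutes with suspension and with direct limits. For open $V\subseteq|G|$, evaluation gives a natural map
$$\lambda_V:\lannes H^*(BG_V)\to H^*\bigl(B(G_V)^Q\bigr).$$
Both sides have Mayer--Vietoris sequences, and $\lambda$ is compatible with them.

For compact $A\subseteq|G|$, let $\lambda_A$ be the direct limit of $\lambda_V$ over the neighborhoods $V$ of $A$. If $A$ is a point with isotropy group $H$, then Theorem \ref{thm-local} and (\ref{eq-chart}) identify $\lambda_A$ with the map
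$$\lannes H^*(BH)\to\prod_{[\phi:Q\to H]}H^*(BZ(\phi)).$$
This is an isomorphism by Lannes' theorem for compact Lie groups \cite{la}. By Lemma \ref{lemma-compare}, $\lambda_A$ is an isomorphism for every compact $A$.

\step{2}
The group $\pi_1B\call$ is a finite $p$-group, so its group algebra over $\F_p$ is an iterated extension of trivial modules. Thus $f$ remains a $p$-equivalence after pullback to the universal cover of $B\call$, and its homotopy fibre is acyclic. By Lemma \ref{lemma-mono}, the other hypothesis of Lemma \ref{lemma-uniform} holds as well.

Consequently, the kernels and the cokernels of $H^*(BG)\to H^*(BG_{V_i})$ form towers of unstable modules in which each term receives the zero map from some later term. An exact functor preserves this property, so
$$\lannes H^*(BG)\cong\varprojlim\lannes H^*(BG_{V_i}).$$
The sets $V_i$ are interleaved with their compact closures. By Step 1, the limit is
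$$\varprojlim H^*\bigl(B(G_{V_i})^Q\bigr)=H^*\bigl(B(G^Q)\bigr).$$
On the other hand, $\lannes H^*(BG)=\lannes H^*(B\call)$ is the cohomology of $\Map(BQ,B\call)$, by (A1). This proves the proposition for $P=Q$ and all admissible maps.

\step{3}
Let $P'$ be a normal subgroup of $P$ with quotient $Q$, and assume the proposition for $P'$. Let $\cala$ be the action groupoid of $P$ on the set $Q$. It is equivalent to $P'$. The group $Q$ acts on $\cala$ by right translations, and $\cala\rtimes Q$ is equivalent to $P$.

Put $Y=\Map(B\cala,B\call)$ and $G'=G^\cala\rtimes Q$. The groupoid $G'$ is proper. By induction, the $Q$-equivariant map $B(G^\cala)\to Y$ is a $p$-equivalence. Hence so is the map of Borel constructions
$$f':BG'\simeq B(G^\cala)_{hQ}\to Y_{hQ}.$$
By (A1), each component of $Y_{hQ}$ is the classifying space of a $p$-compact group.

We claim that $f'$ is admissible on each component. A subgroup of order $p$ in an isotropy group of $G'$ either maps onto $Q$ or lies in an isotropy group of $G^\cala$. In the first case, it is detected by the fundamental group of $Y_{hQ}$. In the second case, its map to $Y$ is essential, as one sees by evaluating at an object of $\cala$. It remains essential in $Y_{hQ}$, because $Y\to Y_{hQ}$ is a covering up to homotopy. This proves the claim.

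By Step 2, $B(G'^Q)\to\Map(BQ,Y_{hQ})$ is a $p$-equivalence. Both sides map compatibly to $\Map(BQ,BQ)$, in which the component of the identity is a copy of $BQ$. Take homotopy fibres over the identity. This amounts to selecting some components and passing to regular $p$-fold coverings, so we again obtain a $p$-equivalence. On the right we get
$$Y^{hQ}\simeq\Map(B\cala_{hQ},B\call)\simeq\Map(BP,B\call).$$
On the left we get the classifying space of the groupoid of sections of $G'\to Q$. Such a section is a functor $\cala\to G$ together with a cocycle of isomorphisms to its translates, that is, a functor $\cala\rtimes Q\to G$. So the groupoid of sections is $G^{\cala\rtimes Q}$, which is Morita equivalent to $G^P$, and the map between the two sides is evaluation.
\qed

\section{Tori}
\label{sec-tori}

From now on, $G$ satisfies the hypotheses of Theorem \ref{thm-main}. Fix a prime $p$, and let $f:BG\to B\call$ be the $p$-completion. Since $BG$ is simply connected, $f$ and $\Omega f$ are $p$-equivalences. By Lemma \ref{lemma-hopf}, $\call$ is a connected $p$-compact group.

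The map $f$ is admissible. Indeed, suppose that it were null on $BQ$ for a subgroup $Q\subseteq G_x$ of order $p$. By (\ref{eq-fibres}), the manifold $F_x/Q$ would have the mod $p$ homology of $\call\times BQ$, which is nonzero in infinitely many degrees.

Let $\iota:K(\Z_p^s,2)\to B\call$ be a maximal torus. Put $P_k=p^{-k}\Z_p^s/\Z_p^s$. These groups form an increasing sequence, with compatible maps $BP_k\to K(\Z_p^s,2)$. Let $C_k$ be the component of $G^{P_k}$ which corresponds under Proposition \ref{prop-sullivan} to the restriction of $\iota$ to $BP_k$. The homomorphisms in $C_k$ are injective, since $\iota$ is a monomorphism. Restriction of homomorphisms maps $C_{k+1}$ to $C_k$.

We will use the following elementary fact. For a torus $S$, a map $u:BS\to K(\Z_p^s,2)$ is given by a homomorphism $u_*:\pi_1S\to\Z_p^s$, and $u$ is $p$-faithful exactly when $u_*$ is injective modulo $p$. In that case $u_*$ is injective and $\dim S\le s$. If moreover $\dim S=s$, then $u$ is a $p$-equivalence.

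\begin{lemma}
\label{lemma-torus}
For all sufficiently large $k$ and every object $(y,\phi)$ of $C_k$, the identity component $S(\phi)$ of $Z(\phi)$ is a torus of dimension $s$. It contains $\phi(P_k)$ and is central in $Z(\phi)$.
\end{lemma}

\pf
By (A3), for large $k$ the component of $\Map(BP_k,B\call)$ corresponding to $C_k$ is a $K(\Z_p^s,2)$. We obtain a map
$$u:BZ(\phi)\to BC_k\to K(\Z_p^s,2).$$
It is $p$-faithful, since its composite with evaluation at the base point is the restriction of $f$.

The commutator subgroup of $S(\phi)$ is semisimple, so the second cohomology of its classifying space with coefficients in $\Z_p$ vanishes. Hence this subgroup has no element of order $p$, and it is trivial. Thus $S(\phi)$ is a torus of dimension at most $s$, and $u_*$ is injective on $\pi_1S(\phi)$. Conjugation by an element of $Z(\phi)$ induces a self-map of $BZ(\phi)$ homotopic to the identity, so it preserves $u_*$. Therefore $S(\phi)$ is central in $Z(\phi)$.

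Now let $(y,\psi)$ be an object of $C_{k+1}$ with restriction $(y,\phi)$. The abelian group $\psi(P_{k+1})$ lies in $Z(\phi)$, so it commutes with $S(\phi)$. Hence
$$S(\phi)\subseteq Z(\psi)\subseteq Z(\phi),$$
and $Z(\psi)$ has finite index in $Z(\phi)$. Also $N^\psi\subseteq N^\phi$. By (\ref{eq-chart}), restriction from $C_{k+1}$ to $C_k$ is an immersion on objects.

The dimension of the manifold of objects of $C_k$ is locally constant and invariant under arrows, so it is constant. We have just seen that it does not increase with $k$, once $k$ is large. It is therefore eventually independent of $k$, and from then on restriction is an open map. Restriction is also closed, because both manifolds are proper over $X$. Its image is invariant, and $|C_k|$ is connected, so it is onto.

For such $k$, every $\phi$ in $C_k$ thus extends to an injective homomorphism from $\bigcup_lP_l$ to the same isotropy group $G_y$. This union is divisible and abelian, so the closure of its image is a torus. The torus lies in $S(\phi)$ and contains $\phi(P_k)\cong(\Z/p^k)^s$. Its dimension is therefore at least $s$, and the lemma follows.
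\qed

\begin{lemma}
\label{lemma-transport}
Let $k$ be large, and let $(y,\phi)$ and $(z,\psi)$ be objects of $C_k$. There is an isomorphism $\theta:S(\phi)\to S(\psi)$ such that $\theta\phi=\psi$ and such that $B\theta$ commutes up to homotopy with the maps to $BG$.
\end{lemma}

\pf
The existence of $\theta$ is an equivalence relation on the objects of $C_k$. Objects joined by an arrow are equivalent, with $\theta$ given by conjugation.

In the transverse model $Z(\phi)\ltimes N^\phi$, every isotropy group has dimension $s$, by Lemma \ref{lemma-torus}. So $S(\phi)$ fixes every $v\in N^\phi$, and the torus attached to $(v,\phi)$ is this same subgroup of $G_y$. The segment from $0$ to $v$ gives a homotopy between the two maps $BS(\phi)\to BG$. Every object near $(y,\phi)$ is joined by an arrow to some $(v,\phi)$. The equivalence classes are therefore open and invariant, and there is only one.
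\qed

Let $T\subseteq G_x$ be a torus of the largest possible dimension $r$, and let $\tau:BT\to BG$ be the induced map. We define
$$W=\{\theta\in\Aut(T)\mid \tau\circ B\theta\simeq\tau\}.$$
This group does not depend on a prime.

\begin{prop}
\label{prop-weyl}
For every prime $p$, the $p$-completion of $\tau$ is a maximal torus of $\call$. Its Weyl group $W_p\subseteq GL(\pi_1T\otimes\Z_p)$ is equal to $W$.
\end{prop}

\pf
By Lemma \ref{lemma-torus}, $s\le r$. By (A3), $f\tau$ factors through $\iota$, by a map $BT\to K(\Z_p^s,2)$ which must be $p$-faithful. Hence $r=s$, and this map is a $p$-equivalence. This proves the first assertion. We may now take $\iota$ to be the completion of $\tau$, and $P_k$ to be the $p^k$-torsion subgroup of $T$. If $\phi_0$ is the inclusion of $P_k$ in $G_x$, then $(x,\phi_0)$ lies in $C_k$, and $S(\phi_0)=T$ for large $k$.

An element of $W$ fixes the image of $H^*(BG;\Z_p)\otimes\Q$ in $H^*(BT;\Q_p)$. By (A4), this image is the ring of $W_p$-invariants. Galois theory then gives $W\subseteq W_p$.

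Conversely, let $w\in W_p$. Choose $k$ large enough for the two lemmas, and so that the finite group $W_p$ acts faithfully on $P_k$. Since $w$ preserves the homotopy class of $\iota$, the object $(x,\phi_0w)$ also lies in $C_k$, and its torus is again $T$. Lemma \ref{lemma-transport} gives an element $\theta\in W$ which agrees with $w$ on $P_k$. Both lie in $W_p$, so $w=\theta$.
\qed

\section{Proof of the main theorem}
\label{sec-proof}

We keep the notation of Section \ref{sec-tori}. To prove Theorem \ref{thm-main}, we show that $F_x$ is a finite loop space and that $\tau$ is a maximal torus for it.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-main}.}

\step{1}
We compute $R=H^*(BG;\Q)$. By Lemma \ref{lemma-hopf} and the theorems of Hopf and Borel, $R$ is a polynomial algebra on finitely many generators of even degree.

Apply Lemma \ref{lemma-uniform}, with rational coefficients, to the identity map of $BG$. The homotopy fibres in its hypothesis are the orbits $F_y/G_y$. They have bounded dimension, and they have finite Betti numbers by the spectral sequence of $F_y\to F_y/G_y\to BG_y$. We conclude that $H^*(BG,BG_{V_j})\to R$ is zero for some $j$, since this map factors through $H^*(BG,BG_{V_1})$. So $R$ injects into $H^*(BG_{V_j};\Q)$.

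Suppose that $R$ had more than $r$ generators. Cover $\overline V_j$ by finitely many open sets $U$ with $BG_U\simeq BG_y$ for some $y$. Each ring $H^*(BG_y;\Q)$ embeds in a polynomial ring in at most $r$ variables. For each $U$, some nonzero element of $R$ therefore vanishes on $BG_U$. The product of these elements is nonzero and vanishes on $BG_{V_j}$, a contradiction. Hence $R$ has at most $r$ generators.

Now consider the maps
$$H^*(BG;\Z_p)\otimes\Q\longrightarrow H^*(BG;\Q_p)=R\otimes\Q_p\stackrel{\tau^*}{\longrightarrow}H^*(BT;\Q_p)^W .$$
Their composite is an isomorphism, by (A4) and Proposition \ref{prop-weyl}. So $\tau^*$ maps a domain of Krull dimension at most $r$ onto a ring of dimension $r$, and it must be injective. Thus both maps are isomorphisms, and $R\cong H^*(BT;\Q)^W$ has exactly $r$ generators.

\step{2}
We show that $A=H_m(BG;\Z)$ is finitely generated for each $m$. Fix $p$. The $\Z_p$-module $H^{m+1}(BG;\Z_p)$ is finitely generated. Its submodule $\Ext(A,\Z_p)$ maps to zero in $H^{m+1}(BG;\Q_p)$, so it is finite by Step 1. This submodule maps onto
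$$\Ext(A_{\rm tors},\Z_p)\cong\Hom(A_{\rm tors},\Q_p/\Z_p).$$
Hence the $p$-primary torsion of $A$ is finite.

Step 1 also shows that $\Hom(A,\Q_p)$ has a basis $\mu_1,\ldots,\mu_e$ consisting of homomorphisms with values in $\Z_p$. Choose $a_1,\ldots,a_e\in A$ which form a basis of $A\otimes\Q$. The matrix $(\mu_i(a_l))$ is invertible over $\Q_p$. So the coordinates of the elements of $A$ in this basis have bounded powers of $p$ in their denominators. It follows that $A\otimes\Z_{(p)}$ is finitely generated over $\Z_{(p)}$.

Let $A'$ be the cokernel of $H_m(BT;\Z)\to A$. It is a torsion group, because $\tau^*$ is rationally injective. By the preceding paragraph, each of its primary parts is finite. If $p$ does not divide $|W|$, then $\tau$ is onto in mod $p$ homology by (A4). In that case $A'/pA'=0$, and the $p$-primary part vanishes. Thus $A'$ is finite, and $A$ is finitely generated.

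\step{3}
The manifold $F_x/T$ is the homotopy fibre of $\tau$. By Step 2, its homology is finitely generated. Its fundamental group is the cokernel of $\pi_2BT\to\pi_2BG$. This group is finitely generated, and by (A3) it vanishes after tensoring with any $\Z_p$, so it is trivial. Hence $F_x/T$ has the homotopy type of a finite complex, and so does the principal $T$-bundle $F_x$ over it.

By Theorem \ref{thm-ag}, there is a compact connected Lie group $K$, unique up to isomorphism, with $BG\simeq BK$. Its rank is $r$, by Step 1. By a theorem of Notbohm \cite{no}, every map $BT\to BK$ is homotopic to one induced by a homomorphism. The homomorphism corresponding to $\tau$ is injective, because $\tau$ is $p$-faithful for every $p$. It therefore identifies $T$ with a maximal torus of $K$.
\qed

\begin{cor}
Let $G$ be any proper, source-fibred Lie groupoid over a connected aspherical manifold. Then the universal cover of $BG$ is the classifying space of a compact connected Lie group.
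\end{cor}

\pf
The pullback of $G$ to the universal cover of the base is proper, source-fibred and Morita equivalent to $G$. So we may assume that the base is contractible. Let $G^0$ be the connected component of the manifold $G$ which contains the units. By the homotopy sequence of $\beta$, it meets each source fibre in one component. Thus $G^0$ is the maximal source-connected subgroupoid. It is open and closed in $G$, so Theorem \ref{thm-main} applies to it. By (\ref{eq-fibres}), $BG^0\to BG$ is a universal covering up to homotopy.
\qed

\section{Compact source fibres}
\label{sec-compact}

A closed parallelizable manifold which is homotopy equivalent to a Lie group need not be diffeomorphic to it. A source fibre has a further property: it is the fibre of a smooth bundle with contractible total space. We use this to construct a framed bordism.

\medskip
\noindent{\bf Proof of Theorem \ref{thm-diffeo}.}
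The source map is locally trivial, so it suffices to consider $F=F_x$, where $T\subseteq G_x$. Since $F$ and $K$ are homotopy equivalent closed manifolds, they have the same dimension. Put $\Phi=F/T$ and $\Phi_0=K/T$.

\step{1}
Let $B$ be a CW complex equivalent to both $BG$ and $BK$. It carries a bundle $E_G$ with fibre $F$ and structure group ${\rm Diff}(F)$, and a principal $K$-bundle $E_K$. Both total spaces are contractible. We may therefore choose a fibre homotopy equivalence $e:E_G\to E_K$ and a trivialization of the vertical tangent bundle of $E_G$.

Over $BT$, the two bundles become $F\times_TET$ and $K\times_TET$, and $e$ is given by a $T$-equivariant map $F\times ET\to K$. Since $T$ acts freely on $F$, the projection $F\times ET\to F$ is an equivariant homotopy equivalence. So the pullback of $e$ is fibre homotopic to the map induced by a smooth $T$-equivariant homotopy equivalence $u:F\to K$. The map $u$ descends to a homotopy equivalence $h:\Phi\to\Phi_0$, and $F$ is the pullback by $h$ of the principal $T$-bundle $K\to\Phi_0$.

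\step{2}
The flag manifold $\Phi_0$ is stably parallelizable; fix a stable framing. We show that $h$, with a suitable stable framing of $\Phi$, is framed bordant over $\Phi_0$ to the identity.

Let $c:\Phi_0\to BT\to B$ be the composite in which the first map classifies $K\to\Phi_0$. Then
$$c^*E_G=(F\times K)/T,\qquad c^*E_K=(K\times K)/T,$$
where both spaces project to $\Phi_0$ through the second factor. The diagonal is a section of $c^*E_K$, that is, a lift of $c$ to $E_K$. Choose a homotopy from this lift to a constant map, and project it to $B$.

Pulling back along the homotopy, we obtain a bundle $E\to\Phi_0\times[0,1]$ with fibre $F$ and trivialized vertical tangent bundle. The pullback of $E_K$ has a section and is thereby trivialized. So $e$ becomes a map $g:E\to K$. We insert the fibre homotopy of Step 1 near $t=0$. The two ends then have the following form.

At $t=0$, the total space is $(F\times K)/T$, and $g[a,b]=u(a)b^{-1}$. This map is a submersion. The preimage of the identity element $1\in K$ is $\{[a,u(a)]\}\cong\Phi$, and it projects to $\Phi_0$ by $h$.

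At $t=1$, the total space is $\Phi_0\times F$, and the vertical framing is independent of the point of $\Phi_0$. The map $g$ is the projection to $F$ followed by a homotopy equivalence $g_1:F\to K$.

We may assume that $g_1$ is smooth, with $1$ as a regular value. Keeping the ends fixed, we may also assume that the bundle $E$ and the map $g$ are smooth, with $1$ as a regular value. The manifold $E$ is stably framed, and so is the compact submanifold $g^{-1}(1)$. This submanifold is a framed bordism over $\Phi_0$ from $(\Phi,h)$ to $\Phi_0\times g_1^{-1}(1)$. Each copy of $\Phi_0$ at the second end carries the fixed framing changed by a constant matrix. The signs of these matrices add up to $\deg g_1=\pm1$. After cancelling pairs of opposite sign, and reversing the framing if necessary, we have the required bordism.

\step{3}
The manifold $\Phi_0$ is simply connected and of even dimension. If this dimension is $0$ or $2$, then $h$ is homotopic to a diffeomorphism, and so $F\cong K$.

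Otherwise, the bordism is a degree one normal map $\Lambda\to\Phi_0\times[0,1]$ which is a homotopy equivalence on the boundary. The dimension of $\Lambda$ is odd and at least $5$. The simply connected surgery obstruction groups vanish in odd dimensions \cite{wa}. By surgery in the interior, we may therefore make $\Lambda$ an $h$-cobordism.

Pull back $K\to\Phi_0$ to $\Lambda$. The total space is an $h$-cobordism between $F$ and $K$. The inclusion $\Phi_0\subset\Lambda$ is a simple homotopy equivalence, since these spaces are simply connected. An elementary expansion of the base of a torus bundle pulls back to a simple homotopy equivalence. So the new $h$-cobordism has zero torsion. Finally, $\dim\Phi_0\ge4$ implies $\dim K\ge6$, and the $s$-cobordism theorem gives $F\cong K$.
\qed

\section{Regular groupoids and symplectic groupoids}
\label{sec-applications}

In two cases the group $K$ does appear as an isotropy group. The first is the regular case, where we obtain a global counterpart of the theorem of \cite{we:regular}.

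\begin{cor}
\label{cor-regular}
In Theorem \ref{thm-main}, suppose that $G\arrows X$ is regular. Then $Y=|G|$ is a contractible manifold, the projection $q:X\to Y$ is a submersion with contractible fibres, and
$$G\cong(X\times_YX)\times K .$$
\end{cor}

\pf
By regularity, the identity component of $H$ acts trivially on $N$ in every local model. The identity components of the isotropy groups thus form a locally trivial bundle of compact groups. The quotient $G'$ of $G$ by this bundle is a proper, source-connected Lie groupoid with finite isotropy. It is source-fibred, because $G$ is and because $G\to G'$ is a surjective fibre bundle.

Theorem \ref{thm-main} applies to $G'$ with $T$ trivial. So $BG'$ and the source fibres of $G'$ are contractible. A finite group acting freely on a contractible manifold is trivial, so $G'$ has trivial isotropy. Hence $Y$ is a manifold, $q$ is a submersion with contractible fibres, $G'=X\times_YX$, and $Y\simeq BG'$ is contractible.

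Over the domain of a local section, $q$ is a pullback of the source map of $G'$. So $q$ is a Serre fibration. It therefore has a continuous section, and by approximation a smooth section $\sigma$. The bundle of isotropy groups along $\sigma$ is trivial, since $Y$ is contractible; identify it with $Y\times K'$. The arrows from $\sigma(q(y))$ to $y$, for $y\in X$, form a principal $K'$-bundle over $X$. It has a smooth section $y\mapsto a_y$. For an arrow $g$ from $y$ to $z$, the formula
$$g\mapsto\bigl((z,y),\,a_z^{-1}ga_y\bigr)$$
defines an isomorphism from $G$ to $(X\times_YX)\times K'$. Then $BK'\simeq BG$, so $K'\cong K$.
\qed

The submersion $q$ need not be locally trivial. In Section 10 of \cite{we:regular}, Weinstein multiplies the groupoid of a family of exotic $\R^4$'s by $SU(2)$ to obtain a source-locally trivial groupoid. The corollary says that every regular example over a contractible base is a product of this kind.

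\medskip
\noindent{\bf Proof of Theorem \ref{thm-poisson}.}
We use two standard facts about a source-connected symplectic groupoid. Its orbits are the symplectic leaves, and the normal representation of $G_y$ is the coadjoint representation.

\step{1}
Take $p=2$, and choose $\iota$ and $k$ as in the proof of Proposition \ref{prop-weyl}. Let $(y,\phi)$ be an object of $C_k$, and let $S=S(\phi)$, with Lie algebra $\mathfrak s$. Theorem \ref{thm-main} applies with $S$ in place of $T$. So the closed manifold $F_y/S$ has nonzero Euler characteristic, and its rational cohomology is generated by the characteristic classes of $F_y\to F_y/S$. The group $Z(\phi)/S$ acts freely on $F_y/S$ and fixes these classes. By the Lefschetz theorem, $Z(\phi)=S$.

The transverse model of $C_k$ is thus the trivial action of $S$ on $\mathfrak s^*$. Hence $Y=|C_k|$ is a connected manifold of dimension $r$. Both $BS$ and $BC_k$ map to $K(\Z_2^r,2)$ by $2$-equivalences, so $BS\to BC_k$ is a $2$-equivalence. By the Leray--Hirsch theorem for $BC_k\to Y$, the manifold $Y$ is acyclic modulo $2$.

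\step{2}
The group $W$ acts on $Y$ by composition with $\phi$. Suppose that $w$ fixes the point $[y,\phi]$. Then $\phi w$ is conjugate to $\phi$ by an element $n\in G_y$, which normalizes $S$. Let $\theta:T\to S$ be given by Lemma \ref{lemma-transport}. Under $\theta$, conjugation by $n$ becomes an element of $W$ which agrees with $w$ on $P_k$, and so it is $w$. Thus, near any of its fixed points, $w$ acts on $Y$ as it acts on the dual of the Lie algebra of $T$. In particular, the action is effective.

By (A4), $W$ is generated by reflections. Each reflection has a fixed point in $Y$, by Smith theory. Its fixed set is then a closed hypersurface, and this separates $Y$, since $H^1(Y;\F_2)=0$. The theory of reflection groups on manifolds now applies \cite[Chapters 8 and 10]{da}. A closed chamber $\Delta$ is a fundamental domain, the reflections in its walls form a set $\Sigma$ of Coxeter generators, and
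$$H_*(Y;\F_2)\cong\bigoplus_{w\in W}H_*(\Delta,\Delta^{\Sigma(w)};\F_2).$$
Here $\Sigma(w)$ is the descent set of $w$, and $\Delta^I$ is the union of the mirrors $\Delta\cap Y^\sigma$ for $\sigma\in I$. Since $W$ is finite, every subset of $\Sigma$ is a descent set. So $\Delta$ and all nonempty unions of mirrors are acyclic modulo $2$. By induction with the Mayer--Vietoris sequence, so are all intersections of mirrors. In particular they are nonempty, and $W$ has a fixed point $[y,\phi]$.

\step{3}
At this point, the normalizer of $S$ in $G_y$ induces all of $W$. Since $H^*(BG;\Q)$ is the ring of $W$-invariants, the map $BG_y\to BG$ is an isomorphism on rational cohomology. As $BG$ is simply connected, the homotopy fibre is rationally acyclic. But this fibre is the orbit of $y$, a closed symplectic manifold. It is therefore a point. Hence $y$ is a zero of the Poisson structure, $BG_y\simeq BG$, and $G_y\cong K$.
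\qed

\begin{rmk}
\label{rmk-open}
{\em
We do not know whether every groupoid as in Theorem \ref{thm-diffeo} is Morita equivalent to an action of $K$ on a contractible manifold. The equivalence $BG\simeq BK$ gives maps $BG_y\to BK$, but maps between classifying spaces need not come from homomorphisms. A weaker question is whether $|G|$ is always contractible. For actions of compact groups this is the Conner conjecture, proved by Oliver \cite{ol}.
}
\end{rmk}

\appendix

\section{Appendix: $p$-compact groups}
\label{sec-pcompact}

A {\bf $p$-compact group} is a connected, pointed, $p$-complete space $B\call$ whose loop space $\call$ has finite-dimensional mod $p$ homology. The group $\pi_0\call$ is a finite $p$-group, and each $H^m(B\call;\Z_p)$ is a finitely generated $\Z_p$-module. A map between such classifying spaces is a {\bf monomorphism} if its homotopy fibre has finite-dimensional mod $p$ homology.

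The following facts are due to Dwyer and Wilkerson \cite{dw}. For the statement about $\lannes$ see also \cite{dw:center}, and for the statement about $\pi_2$ see \cite{mo-no}.

\begin{itemize}
\item[(A1)] If $P$ is a finite $p$-group, each component of $\Map(BP,B\call)$ is the classifying space of a $p$-compact group. So is the total space of any fibration over $BP$ with fibre $B\call$. The natural map $\lannes H^*(B\call;\F_p)\to H^*(\Map(B\Z/p,B\call);\F_p)$ is an isomorphism.

\item[(A2)] Let $S$ be a compact Lie group whose identity component is a torus and whose group of components is a $p$-group. The homotopy fibre of a $p$-faithful map $BS\to B\call$ has finite-dimensional mod $p$ homology.

\item[(A3)] A connected $\call$ has a {\bf maximal torus}. This is a monomorphism $\iota:K(\Z_p^s,2)\to B\call$ through which every map $K(\Z_p^m,2)\to B\call$ factors up to homotopy. It is onto on $\pi_2$. For large $k$, the component of $\Map(BP_k,B\call)$ containing the restriction of $\iota$ is a $K(\Z_p^s,2)$.

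\item[(A4)] For connected $\call$, the {\bf Weyl group} $W_p$ is a finite subgroup of $GL_s(\Z_p)$, generated by reflections, which preserves $\iota$ up to homotopy. The map $\iota$ identifies $H^*(B\call;\Z_p)\otimes\Q$ with the $W_p$-invariants in $H^*(K(\Z_p^s,2);\Z_p)\otimes\Q$. If $p$ does not divide $|W_p|$, then $\iota$ is injective on mod $p$ cohomology.
\end{itemize}

\begin{lemma}
\label{lemma-mono}
Suppose that $H_*(\call;\F_p)$ vanishes above degree $d$. Let $H$ be a compact Lie group and $BH\to B\call$ a $p$-faithful map. Then the mod $p$ homology of its homotopy fibre is finite-dimensional and vanishes above degree $d$.
\end{lemma}

\pf
Let $S\subseteq H$ be the preimage of a Sylow $p$-subgroup of the Weyl group in the normalizer of a maximal torus. The Euler characteristic of $H/S$ is prime to $p$. The homotopy fibre $E$ of $BS\to B\call$ is a bundle with fibre $H/S$ over that of $BH\to B\call$. By the Becker--Gottlieb transfer, it suffices to treat $E$.

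By (A2), the homology of $E$ is finite-dimensional; let $m$ be its top degree. Consider the spectral sequence of the principal bundle $S\to\call\to E$. The monodromy acts through the $p$-group $\pi_0S$, so the coefficient systems are iterated extensions of $\F_p$. The columns beyond $m$ therefore vanish, and the corner term in bidegree $(m,\dim S)$ is nonzero. It survives, so $m\le d$.
\qed

The last result we need is the connected case of the maximal torus conjecture.

\begin{thm}[Andersen--Grodal {\cite[Theorem 1.3]{an-gr}}]
\label{thm-ag}
Let $B$ be a simply connected space whose loop space has the homotopy type of a finite complex. Let $r$ be the number of polynomial generators of $H^*(B;\Q)$. Suppose that there is a map $(BS^1)^r\to B$ whose homotopy fibre has the homotopy type of a finite complex. Then $B\simeq BK$ for a compact connected Lie group $K$, which is unique up to isomorphism.
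\end{thm}

\section{Appendix: Two Mayer--Vietoris arguments}

The following lemmas are classical; see \cite{bredon} for the first and \cite{sp} for the second. We include proofs of the forms used above. Coefficients are in a field. For a map $E\to Z$, we write $E_V$ for the preimage of $V\subseteq Z$.

\begin{lemma}
\label{lemma-wilder}
Let $Z$ be a locally compact separable metric space of dimension $n$, and let $E\to Z$ be continuous. Suppose that each point has a basis of open neighborhoods $V$ for which $H_*(E_V)$ is finite-dimensional and vanishes above degree $d$. Then $H_*(E_V)$ vanishes above degree $n+d$ for every open $V$. If $V$ has compact closure in an open set $V'$, then $H_*(E_V)\to H_*(E_{V'})$ has finite-dimensional image.
\end{lemma}

\pf
The first assertion follows from the Leray spectral sequence of $E_V\to V$.

We prove the second by induction on the degree $m$. Call a compact subset of $V'$ good if it has an open neighborhood $U\subseteq V'$ such that $H_m(E_U)$ has finite-dimensional image in $H_m(E_{V'})$. Every point has a good compact neighborhood. So it suffices to show that the union of two good sets is good.

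Let $U_1$ and $U_2$ be their neighborhoods, and choose smaller neighborhoods $O_i$ with compact closure in $U_i$. Consider the image of $H_m(E_{O_1\cup O_2})$ in $H_m(E_{U_1\cup U_2})$. The Mayer--Vietoris boundary sends it into the image of $H_{m-1}(E_{O_1\cap O_2})$ in $H_{m-1}(E_{U_1\cap U_2})$, which is finite-dimensional by induction. The classes with zero boundary come from $E_{U_1}$ and $E_{U_2}$, so they have finite-dimensional image in $H_m(E_{V'})$.
\qed

\begin{lemma}
\label{lemma-compare}
Let $h$ and $h'$ be contravariant functors from the compact subsets of a Hausdorff space to nonnegatively graded vector spaces. Suppose that they vanish on the empty set, have Mayer--Vietoris sequences, and take directed intersections to direct limits. Let $\lambda:h\to h'$ be a natural transformation compatible with these sequences. If $\lambda$ is an isomorphism on points, then it is an isomorphism.
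\end{lemma}

\pf
Assume that $\lambda$ is an isomorphism in degrees less than $m$.

Suppose that $a\in h^m(A)$ is a nonzero element of the kernel. By Zorn's lemma, we may assume that $a$ vanishes on every proper compact subset of $A$. The set $A$ is neither empty nor a point, so it is the union of two such subsets $A_1$ and $A_2$. Then $a=\delta b$ with $b\in h^{m-1}(A_1\cap A_2)$. Since $\delta\lambda b=0$, the class $\lambda b$ comes from $A_1$ and $A_2$. By the induction hypothesis so does $b$. Hence $a=0$, a contradiction.

Suppose that $a'\in h'^m(A)$ is not in the image. In the same way, we may assume that $A=A_1\cup A_2$ and that the restriction of $a'$ to $A_i$ is $\lambda a_i$. By injectivity, $a_1$ and $a_2$ agree on the intersection, so they come from some $a\in h^m(A)$. Then $a'-\lambda a$ is the boundary of a class of degree $m-1$, and it lies in the image of $\lambda$. This is again a contradiction.
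\qed

\begin{thebibliography}{99}

\bibitem{an-gr} Andersen, K.K.S., and Grodal, J., The classification of 2-compact groups, {\em J. Amer. Math. Soc.} {\bf 22} (2009), 387--436.

\bibitem{bknp} Bauer, T., Kitchloo, N., Notbohm, D., and Pedersen, E.K., Finite loop spaces are manifolds, {\em Acta Math.} {\bf 192} (2004), 5--31.

\bibitem{bo-se} Borel, A., and Serre, J.-P., Impossibilit\'e de fibrer un espace euclidien par des fibres compactes, {\em C. R. Acad. Sci. Paris} {\bf 230} (1950), 2258--2260.

\bibitem{bredon} Bredon, G.E., {\em Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{br-ki} Broto, C., and Kitchloo, N., Classifying spaces of Kac--Moody groups, {\em Math. Z.} {\bf 240} (2002), 621--649.

\bibitem{conn} Conn, J.F., Normal forms for smooth Poisson structures, {\em Ann. of Math.} {\bf 121} (1985), 565--593.

\bibitem{co-mo} Conner, P., and Montgomery, D., An example for $SO(3)$, {\em Proc. Nat. Acad. Sci. U.S.A.} {\bf 48} (1962), 1918--1922.

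\bibitem{cr-st} Crainic, M., and Struchiner, I., On the linearization theorem for proper Lie groupoids, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 46} (2013), 723--746.

\bibitem{da} Davis, M.W., {\em The Geometry and Topology of Coxeter Groups}, Princeton Univ. Press, 2008.

\bibitem{dh-fe} del Hoyo, M., and Fernandes, R.L., Riemannian metrics on Lie groupoids, {\em J. Reine Angew. Math.} {\bf 735} (2018), 143--173.

\bibitem{dw} Dwyer, W.G., and Wilkerson, C.W., Homotopy fixed-point methods for Lie groups and finite loop spaces, {\em Ann. of Math.} {\bf 139} (1994), 395--442.

\bibitem{dw:center} Dwyer, W.G., and Wilkerson, C.W., The center of a $p$-compact group, {\em Contemp. Math.} {\bf 181} (1995), 119--157.

\bibitem{fglt} Florit, L., Goertsches, O., Lytchak, A., and T\"oben, D., Riemannian foliations on contractible manifolds, {\em M\"unster J. Math.} {\bf 8} (2015); arXiv:1309.1989.

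\bibitem{ha} Haefliger, A., Groupo\"{\i}des d'holonomie et classifiants, {\em Ast\'erisque} {\bf 116} (1984), 70--97.

\bibitem{la} Lannes, J., Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire, {\em Publ. Math. IH\'ES} {\bf 75} (1992), 135--244.

\bibitem{ly} Lytchak, A., On contractible orbifolds, {\em Proc. Amer. Math. Soc.} {\bf 141} (2013), 3303--3304.

\bibitem{ma} Mann, L.N., Finite orbit structure on locally compact manifolds, {\em Michigan Math. J.} {\bf 9} (1962), 87--92.

\bibitem{mo-no} M{\o}ller, J.M., and Notbohm, D., Centers and finite coverings of finite loop spaces, {\em J. Reine Angew. Math.} {\bf 456} (1994), 99--133.

\bibitem{noohi} Noohi, B., Homotopy types of topological stacks, {\em Adv. Math.} {\bf 230} (2012), 2014--2047.

\bibitem{no} Notbohm, D., Maps between classifying spaces, {\em Math. Z.} {\bf 207} (1991), 153--168.

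\bibitem{ol} Oliver, R., A proof of the Conner conjecture, {\em Ann. of Math.} {\bf 103} (1976), 637--644.

\bibitem{qu} Quillen, D., The spectrum of an equivariant cohomology ring I, {\em Ann. of Math.} {\bf 94} (1971), 549--572.

\bibitem{re} Rector, D.L., Loop structures on the homotopy type of $S^3$, {\em Lecture Notes in Math.} {\bf 249} (1971), 99--105.

\bibitem{sp} Spanier, E., Cohomology theories on compact and locally compact spaces, {\em Rev. Mat. Iberoamericana} {\bf 2} (1986), 29--53.

\bibitem{wa} Wall, C.T.C., {\em Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{we:problems} Weinstein, A., Linearization problems for Lie algebroids and Lie groupoids, {\em Lett. Math. Phys.} {\bf 52} (2000), 93--102.

\bibitem{we:regular} Weinstein, A., Linearization of regular proper groupoids, {\em J. Inst. Math. Jussieu} {\bf 1} (2002), 493--511; arXiv:math/0107038.

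\bibitem{zu} Zung, N.T., Proper groupoids and momentum maps: linearization, affinity, and convexity, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 39} (2006), 841--869.

\end{thebibliography}

\end{document}
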